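\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\link}{\operatorname{link}}

\title{Simultaneous shellings and optimal decomposability\\ for chordal clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodroofe proved that chordal clutters have shellable independence complexes.
We strengthen this to a characterization: a clutter is chordal exactly when one
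order of lexicographic type shells all induced subcomplexes of its independence
complex. The order can be chosen to strongly shell every pure skeleton, and the
independent sets of any fixed size generate an ideal with linear quotients.
On the other hand, we show that chordality does not imply vertex decomposability,
even in the pure case, and that Woodroofe's bound of $(k-2)$-decomposability for
circuits of size at most $k$ is optimal for every $k$. We also answer his
question about the corresponding bound for arbitrary shellable $d$-dimensional
complexes. It is $d-1$, already for flag complexes.
\end{abstract}

\section{Introduction}

Let $\C$ be a \emph{clutter}, that is, a family of pairwise incomparable subsets
(the \emph{circuits}) of a finite vertex set $V$. The subsets of $V$ that contain
no circuit form the \emph{independence complex} $I(\C)$. Following Woodroofe
\cite{W11}, call a vertex $v$ \emph{simplicial} if $(e_1\cup e_2)\setminus\{v\}$
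contains a circuit whenever $e_1,e_2$ are distinct circuits through $v$. Call
$\C$ \emph{chordal} if each of its minors with nonempty vertex set has a
simplicial vertex. Chordal graphs and the circuit clutters of matroids are the
motivating examples.

The main theorem of \cite{W11} says that $I(\C)$ is shellable when $\C$ is
chordal. More precisely, it is $(k-2)$-decomposable if all circuits have at most
$k$ vertices, where $k\ge2$ \cite[Corollary 5.4]{W11}. A second theorem says that
if $d$ is the minimum circuit cardinality, then the independent $d$-sets generate
an ideal with linear quotients \cite[Theorem 6.9 and Corollary 6.10]{W11}. Much of
the later work on chordality, for example \cite{BP,BYZ,GSW2}, is directed at this
second theorem. In particular, Guo, Shen and Wu \cite[Theorem 3.2]{GSW2} showed
that the same $d$-sets generate a strongly shellable complex.

Here we ask how far the first theorem can be strengthened. We begin with a
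stronger conclusion that admits a converse. A \emph{tree order} on the subsets of
$V$ is a lexicographic order in which the next vertex to be examined may depend on
the earlier answers (Definition \ref{def:tree}).

\begin{thm}\label{thm:main}
The following are equivalent for a clutter $\C$.
\begin{enumerate}
\item $\C$ is chordal.
\item Some tree order $\prec$ has the following exchange property. If
$\tau\prec\sigma$ are independent sets with $\sigma\not\subseteq\tau$, then there
are $v\in\tau\setminus\sigma$ and $x\in\sigma\setminus\tau$ such that
$(\sigma\setminus\{x\})\cup\{v\}$ is independent and precedes $\sigma$.
\item Some tree order lists the facets of every induced subcomplex of $I(\C)$ in a
shelling order.
\end{enumerate}
An order as in \emph{(2)} induces, for every minor $\D$ of $\C$, a shelling of
$I(\D)$ and a strong shelling of each pure skeleton of $I(\D)$.
\end{thm}

The restriction on $d$ in the second theorem of \cite{W11} can also be removed.
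Write $i_d(\C)$ for the clutter of independent $d$-sets of $\C$.

\begin{thm}\label{thm:dual}
If $\C$ is chordal, then for every $d$ the Alexander dual of $I(i_d(\C))$ is vertex
decomposable. Hence the circuit ideal of $i_d(\C)$ has linear quotients and a
linear resolution.
\end{thm}

For graphs, Theorem \ref{thm:dual} is due to Moradi \cite{Mor}.

The strengthening one would most expect is that $I(\C)$ is itself vertex
decomposable, as this holds both for matroids \cite{PB} and for chordal graphs
\cite{DE,W09}. Hachimori and Kashiwabara \cite{HK} showed that shellability of all
induced subcomplexes does not suffice for vertex decomposability. Chordality is a
stronger hypothesis, and to our knowledge the question has remained open for it.
We show that the answer is negative, and that no improvement on $k-2$ is possible.

\begin{thm}\label{thm:sharp}
For each $k\ge3$ there is a $k$-uniform chordal clutter on $4k(k-1)$ vertices whose
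independence complex has no shedding face of dimension less than $k-2$. This
complex is not $(k-3)$-decomposable, and in particular is not vertex decomposable.
\end{thm}

Assuming purity does not restore vertex decomposability.

\begin{thm}\label{thm:pure}
For each $s\ge1$ there is a chordal clutter whose independence complex is pure,
hence Cohen-Macaulay, but not $(s-1)$-decomposable.
\end{thm}

Finally, Woodroofe \cite[Question 3.11]{W11} asked for the least $k$ such that
every shellable $d$-dimensional complex with maximum circuit cardinality $m$ is
$k$-decomposable, and in particular whether $k=m-1$ suffices. Shellable flag
complexes that are not vertex decomposable are known \cite{EVV,VT}. We answer the
question in full.

\begin{thm}\label{thm:flag}
Every shellable complex of dimension $d\ge1$ is $(d-1)$-decomposable. For all
$d\ge2$ and $2\le m\le d+2$ there is a pure shellable $d$-dimensional complex,
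whose largest minimal non-face has $m$ vertices, that is not $(d-2)$-decomposable.
\end{thm}

This covers every nontrivial case, since $m\le d+2$ always holds and $m\le1$ gives
a simplex.

Section \ref{sec:back} collects definitions and elementary lemmas. We prove Theorem
\ref{thm:main} in Section \ref{sec:shell} and Theorem \ref{thm:dual} in Section
\ref{sec:dual}. In Section \ref{sec:sharp} we construct the chordal clutters of
Theorems \ref{thm:sharp} and \ref{thm:pure}, and in Section \ref{sec:flag} we prove
Theorem \ref{thm:flag}.

\subsection{Notation}

We abbreviate $\sigma\cup\{v\}$ to $\sigma+v$ and $\sigma\setminus\{v\}$ to
$\sigma-v$. The clutter of minimal non-faces of a complex $\Delta$ is $\C(\Delta)$.
A set is \emph{dependent} if it contains a circuit, and \emph{independent}
otherwise.

\section{Background}\label{sec:back}

\subsection{Minors and simplicial vertices}

The \emph{deletion} $\C\setminus v$ and the \emph{contraction} $\C/v$ are clutters
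on $V-v$. A set $\sigma\subseteq V-v$ is independent in $\C\setminus v$ when it is
independent in $\C$, and is independent in $\C/v$ when $\sigma+v$ is independent in
$\C$. These operations commute, and a \emph{minor} is the result of any sequence of
them. We allow the clutter $\{\emptyset\}$, which has no independent sets and is
chordal.

\begin{lem}\label{lem:unique}
A vertex $v$ of $\C$ is simplicial if and only if $\sigma+v$ contains at most one
circuit for every independent set $\sigma$. A simplicial vertex remains simplicial
in every minor that contains it.
\end{lem}

\begin{proof}
If $\sigma$ is independent and $\sigma+v$ contains distinct circuits $e_1,e_2$,
then both pass through $v$, and $(e_1\cup e_2)-v$ is independent. Conversely, if
$e_1,e_2$ witness that $v$ is not simplicial, take $\sigma=(e_1\cup e_2)-v$.

The criterion is clearly preserved by deletion. If $\sigma$ is independent in
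$\C/u$, then $\sigma+u+v$ contains at most one circuit $e$ of $\C$. The only
possible circuit of $\C/u$ in $\sigma+v$ is then $e-u$.
\end{proof}

We verify chordality throughout by the following observation.

\begin{lem}\label{lem:slice}
Let $Y$ be a set of simplicial vertices of $\C$. If every minor of $\C$ with vertex
set $V\setminus Y$ is chordal, then so is $\C$.
\end{lem}

\begin{proof}
A minor that retains a vertex of $Y$ has a simplicial vertex by Lemma
\ref{lem:unique}. Any other minor is a minor of one with vertex set $V\setminus Y$.
\end{proof}

\subsection{Shellable complexes}

An ordering of the facets of a complex, not necessarily pure, is a \emph{shelling}
if whenever $\tau$ precedes $\sigma$ there is an $x\in\sigma\setminus\tau$ such that
$\sigma-x$ lies in a facet preceding $\sigma$. Equivalently, for each facet
$\sigma$, the subsets of $\sigma$ lying in no earlier facet have a unique minimal
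member $R(\sigma)$. Links in a shellable complex are shellable. See \cite{BW1,BW2}
for these facts.

An ordering of the facets of a pure complex is a \emph{strong shelling} \cite{GSW1}
if whenever $\tau$ precedes $\sigma$ there are $x\in\sigma\setminus\tau$ and
$v\in\tau\setminus\sigma$ such that $\sigma-x+v$ is a facet preceding $\sigma$.
A \emph{pure skeleton} of a complex is the subcomplex generated by all faces of one
given dimension.

\subsection{$k$-decomposable complexes}

Say that a vertex $w$ of a facet $\tau$ is \emph{pinned in $\tau$} if no other facet
contains $\tau-w$. A nonempty face $\sigma$ is a \emph{shedding face} if no vertex
of $\sigma$ is pinned in a facet containing $\sigma$. This restates
\cite[Definition 3.1]{W11}, which goes back to Jonsson \cite{J}.

Let $\Delta\setminus\sigma$ consist of the faces of $\Delta$ that do not contain
$\sigma$. A complex $\Delta$ is \emph{$k$-decomposable} \cite{PB,W11} if it has at
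most one facet, or has a shedding face $\sigma$ of dimension at most $k$ for which
$\Delta\setminus\sigma$ and $\link_\Delta\sigma$ are $k$-decomposable. The case
$k=0$ is \emph{vertex decomposability}. Each $k$-decomposable complex is shellable,
and a cone over a $k$-decomposable complex is $k$-decomposable
\cite[Section 3]{W11}.

\begin{lem}\label{lem:stuck}
Let $s\ge1$, and let $\F$ be a family of at least two facets of $\Delta$. Suppose
that whenever $\sigma$ lies in a member of $\F$ and $1\le|\sigma|\le s$, some vertex
of $\sigma$ is pinned in some member of $\F$ containing $\sigma$. Then $\Delta$ is
not $(s-1)$-decomposable.
\end{lem}

\begin{proof}
A shedding face $\sigma$ with at most $s$ vertices lies in no member of $\F$. So the
members of $\F$ remain facets of $\Delta\setminus\sigma$, and their pinned vertices
remain pinned. Thus $\Delta\setminus\sigma$ satisfies the same hypothesis, and
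repeated removal of such faces never produces a complex with at most one facet.
\end{proof}

\section{Simultaneous shellings of the independence complex}\label{sec:shell}

\begin{defn}\label{def:tree}
\emph{Tree orders} are the total orders on the subsets of $V$ obtained by the
following recursion. For $V=\emptyset$ there is only one order. Otherwise choose a
\emph{root} $v\in V$ and two tree orders $\prec^+,\prec^-$ on the subsets of $V-v$.
List first the sets $\sigma$ containing $v$, according to the position of $\sigma-v$
in $\prec^+$. Then list the sets avoiding $v$, according to $\prec^-$.
\end{defn}

Thus a tree order reads off the leaves of a decision tree, as in \cite{J}. Taking
$\prec^+$ equal to $\prec^-$ at each step gives the usual lexicographic orders. By
induction, in a tree order every set precedes its proper subsets.

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$. We induct on $|V|$, the case $V=\emptyset$ being trivial. Take
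a simplicial vertex $v$ as the root, and let $\prec^+$ and $\prec^-$ have the
exchange property for $\C/v$ and $\C\setminus v$ respectively. Let $\tau\prec\sigma$
be independent with $\sigma\not\subseteq\tau$. If both or neither contain $v$, then
induction applies.

Otherwise $v\in\tau\setminus\sigma$. By Lemma \ref{lem:unique}, $\sigma+v$ contains
at most one circuit. If it contains a circuit $e$, choose $x\in e\setminus\tau$. If
not, choose any $x\in\sigma\setminus\tau$. In both cases $x\in\sigma\setminus\tau$
and $\sigma-x+v$ is independent. This set contains the root, so it precedes $\sigma$.

$(2)\Rightarrow(3)$, and the final assertion. Let $\D$ be a minor obtained by
contracting the set $\alpha$ and deleting some other vertices. Order the faces
$\sigma$ of $I(\D)$ by the position of $\sigma\cup\alpha$ in $\prec$. The set
produced by an exchange lies between $\sigma\cap\tau$ and $\sigma\cup\tau$, so this
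order inherits the exchange property. On faces of a fixed cardinality, that property
is the definition of a strong shelling.

If $\tau$ and $\sigma$ are facets of $I(\D)$ with $\tau$ earlier, extend the face
$\sigma-x+v$ to a facet. Since sets precede their proper subsets, this facet is
earlier than $\sigma$. It contains $\sigma-x$, as a shelling requires.

$(3)\Rightarrow(1)$. We again induct on $|V|$. Let $v$ be the root, and let $\sigma$
be an independent set such that $\sigma+v$ is dependent. In the subcomplex induced on
$\sigma+v$, the only facet avoiding $v$ is $\sigma$, so it comes last. A subset
$\rho\subseteq\sigma$ lies in no earlier facet exactly when $\rho+v$ is dependent.
There is a unique minimal such $\rho$, so $\sigma+v$ contains a unique circuit. By
Lemma \ref{lem:unique}, $v$ is simplicial.

The order $\prec^-$ satisfies (3) for $\C\setminus v$. For $U\subseteq V-v$, the
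facets containing $v$ form an initial segment in the shelling of the subcomplex
induced on $U+v$. Removing $v$ from them gives a shelling of the subcomplex of
$I(\C/v)$ induced on $U$. Hence $\prec^+$ satisfies (3) for $\C/v$. Both minors are
chordal by induction, and Lemma \ref{lem:slice} applies.
\end{proof}

\begin{rem}
The equivalence of (1) and (3) is modeled on Bj\"orner's characterization of matroids
as the pure complexes for which every vertex order gives a lexicographic shelling
\cite{Bj}. Condition (2) is a relative of the weakly polymatroidal condition of
Kokubo and Hibi \cite{KH}. For sets whose size is the minimum circuit cardinality,
the exchange at a simplicial vertex appears in the proof of \cite[Theorem 3.2]{GSW2}.
\end{rem}

\section{Linear resolutions in every degree}\label{sec:dual}

The Alexander dual of $I(i_d(\C))$ is the complex $\Sigma_d(\C)$ whose facets are the
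sets $V\setminus\sigma$, for $\sigma$ an independent $d$-set. The circuit ideal of
$i_d(\C)$ is generated by the squarefree monomials supported on these $\sigma$. It has
linear quotients when $\Sigma_d(\C)$ is shellable, and then has a linear resolution by
\cite[Theorem 3]{ER}. We follow the induction of \cite[Theorem 6.9]{W11} and
\cite{Mor}. Lemma \ref{lem:unique} makes it work for every $d$.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
We induct on $|V|$. We may assume that $\Sigma_d(\C)$ has at least two facets, so that
$d\ge1$. Let $v$ be simplicial. The facets containing $v$ are those of the cone
$v*\Sigma_d(\C\setminus v)$, and the facets avoiding $v$ are those of
$\Sigma_{d-1}(\C/v)$. If only one kind occurs, we are done by induction.

Otherwise $\{v\}$ is independent. Let $\sigma$ be an independent $d$-set avoiding $v$.
The set $\sigma+v$ contains at most one circuit, and such a circuit meets $\sigma$.
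Hence $\sigma-x+v$ is independent for some $x\in\sigma$. Its complement is a facet that
avoids $v$ and contains $(V\setminus\sigma)-v$. It follows that $v$ is a shedding
vertex, with deletion $\Sigma_{d-1}(\C/v)$ and link $\Sigma_d(\C\setminus v)$. Both are
vertex decomposable by induction.
\end{proof}

\begin{example}
Theorem \ref{thm:dual} cannot be obtained by applying \cite[Theorem 6.9]{W11} to the
clutter of dependent $d$-sets. Let $\C$ be the graph with three disjoint edges $aa'$,
$bb'$, $cc'$. The triples $aa'b$ and $aa'c$ are dependent, while $a'bc$ is not. By
symmetry, the clutter of dependent triples has no simplicial vertex.
\end{example}

\section{Decomposability of chordal clutters}\label{sec:sharp}

\subsection{The optimal bound}

Fix $k\ge3$. For each ordered pair of distinct $i,j\in\{1,\dots,k\}$, take a vertex
$x_{ij}$ and a set $Y_{ij}$ of three further vertices. Put
\[
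X_i=\{x_{ij}:j\ne i\},\qquad X=\bigcup_i X_i,\qquad Y=\bigcup_{i\ne j}Y_{ij}.
\]
Let $\D_k$ be the clutter on $X\cup Y$ with the following circuits, for all $i\ne j$:
\begin{enumerate}
\item[(I)] $X_j+y$, for $y\in Y_{ij}$;
\item[(II)] $(X_i-x_{ij})+y+y'$, for distinct $y,y'\in Y_{ij}$.
\end{enumerate}
Since $|X_i|=k-1$, this clutter is $k$-uniform. It has $4k(k-1)$ vertices. Theorem
\ref{thm:sharp} follows from the next two propositions.

\begin{prop}
The clutter $\D_k$ is chordal.
\end{prop}

\begin{proof}
Write $Y_{ij}=\{y,y',y''\}$. There are three circuits through $y$. The union of the two
of type (II) contains the circuit $(X_i-x_{ij})+y'+y''$. The union of either of them with
$X_j+y$ contains $X_j+y'$ or $X_j+y''$. So every vertex of $Y$ is simplicial, and by Lemma
\ref{lem:slice} it suffices to consider minors with vertex set $X$.

Each circuit of such a minor has the form $X_i$ or $X_i-x_{ij}$. The minor is therefore a
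disjoint union of clutters in which every circuit omits at most one vertex. Disjoint unions
of chordal clutters are chordal, so it remains to treat a single clutter with this property.

The property is inherited by minors, and it implies that any two distinct circuits cover the
vertex set. Thus any vertex omitted by some circuit is simplicial. If no vertex is omitted,
there is at most one circuit, and every vertex is simplicial.
\end{proof}

\begin{prop}
No face $\sigma$ of $I(\D_k)$ with $1\le|\sigma|\le k-2$ is a shedding face.
\end{prop}

\begin{proof}
We will find a vertex $w\in\sigma$ and an independent set $\omega\supseteq\sigma$ such that
\begin{equation}\tag{$*$}
(e\cup\omega)-w\ \text{ is dependent for every circuit } e \text{ through } w.
\end{equation}
Then $w$ is pinned in any facet $\tau\supseteq\omega$. Indeed, suppose that $\tau-w+u$ is
independent for some $u\notin\tau$. The set $\tau+u$ contains a circuit $e$, necessarily
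through $w$. But $(e\cup\omega)-w\subseteq\tau-w+u$, contradicting $(*)$.

Suppose first that $\sigma$ contains a vertex $w$ of some $Y_{ij}$, and put
$\omega=\sigma\cup Y_{ij}$. Every circuit has at least $k-2$ vertices in $X$, while $\omega$
has at most $k-3$. So $\omega$ is independent. In any circuit through $w$ we may replace $w$
by an unused vertex of $Y_{ij}$ and obtain another circuit. This gives $(*)$.

Now suppose that $\sigma\subseteq X$. Choose $w=x_{ij}\in\sigma$, and put
\[
\omega=\sigma\cup Y_{ij}\cup\bigcup_{\ell\ne i,j}X_\ell .
\]
Since $\omega\cap Y=Y_{ij}$, a circuit inside $\omega$ would contain $X_j$ or $X_i-w$. That set
would lie in $\sigma-w$, which has at most $k-3$ elements and is too small. So $\omega$ is
independent.

Let $e$ be a circuit through $w$. If $e$ has type (I), it contains $X_i$. Then
$(e\cup\omega)-w$ contains the dependent set $(X_i-w)\cup Y_{ij}$. If $e$ has type (II), then
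$e=(X_i-x_{i\ell})+y+y'$ for some $\ell\ne i,j$ and $y,y'\in Y_{i\ell}$. In this case
$(e\cup\omega)-w$ contains the circuit $X_\ell+y$.
\end{proof}

\subsection{Pure examples}

We now prove Theorem \ref{thm:pure}. Fix $s\ge1$, let $r$ be large, and let $X$ be a set of
$2r$ vertices. Let $\R$ be the family of nonempty subsets of $X$ with at most $s$ elements. For
each $\rho\in\R$ choose an element $w_\rho\in\rho$ and a new vertex $a_\rho$. Put
$A=\{a_\rho:\rho\in\R\}$, and let $z$ be one more vertex.

We choose the following subsets of $X$, which we call \emph{markers}:
\begin{itemize}
\item for each $\rho\in\R$, an $r$-set $S_\rho$ that contains $\rho-w_\rho$ and avoids $w_\rho$;
\item for each pair $\rho,\pi\in\R$, an $(r+1)$-set $T_{\rho,\pi}$ that contains $\pi$.
\end{itemize}
We say that $a_\rho$ \emph{owns} $S_\rho$ and all the $T_{\rho,\pi}$. We require the union of any
two markers to have at least $r+3$ elements, so that
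\begin{equation}\tag{$**$}
\text{a subset of $X$ with at most $r+2$ elements contains at most one marker.}
\end{equation}
For large $r$ the markers can be chosen greedily. There are $O(r^{2s})$ of them. Each chosen
marker $M$ excludes only sets $M'$ with $|M\setminus M'|\le2$ and $|M'\setminus M|\le2$, of which
there are $O(r^4)$. Meanwhile each marker has $\binom{2r-j}{r-1}$ candidates for some
$1\le j\le s$, and this number is exponential in $r$.

Let $\Delta$ consist of the sets $\sigma\subseteq X\cup A\cup\{z\}$ with $|\sigma|\le r+2$ and
$|\sigma\cap X|\le r+1$ that contain none of the following \emph{forbidden sets}:
\begin{enumerate}
\item[(a)] $M+a$, where $a\in A$ and $M$ is a marker not owned by $a$;
\item[(b)] $S_\rho+a_\rho+u$, where $u\in X\setminus(S_\rho+w_\rho)$;
\item[(c)] $S_\rho+a_\rho+z$ and $T_{\rho,\pi}+z$.
\end{enumerate}

\begin{prop}
The complex $\Delta$ is pure and is not $(s-1)$-decomposable.
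\end{prop}

\begin{proof}
By $(**)$, the sets
\[
S_\rho+w_\rho+a_\rho,\qquad T_{\rho,\pi}+a_\rho,\qquad S_\rho+u+z\quad(u\in X\setminus S_\rho)
\]
are faces. They have $r+2$ vertices, and every face containing a marker lies in one of them. A face
with at most $r+1$ vertices that contains no marker can be extended by any unused vertex of $A$, and
$|A|\ge2r>r+1$. Hence $\Delta$ is pure.

Let $\F$ consist of the facets of the first two kinds. By the list above, $w_\rho$ is pinned in
$S_\rho+w_\rho+a_\rho$, and $a_\rho$ is pinned in $T_{\rho,\pi}+a_\rho$. Let $\sigma$ lie in a member
of $\F$, with $1\le|\sigma|\le s$. If $\sigma\subseteq X$, then $\sigma\in\R$ and
$w_\sigma\in\sigma\subseteq S_\sigma+w_\sigma+a_\sigma$. Otherwise $\sigma\setminus X=\{a_\rho\}$ for
some $\rho$, and $\sigma\subseteq T_{\rho,\pi}+a_\rho$ for any $\pi\in\R$ containing $\sigma\cap X$.
So Lemma \ref{lem:stuck} applies.
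\end{proof}

\begin{prop}
The clutter $\C=\C(\Delta)$ is chordal.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:unique} in the following way. Suppose that $\sigma+u$ contains at most one
forbidden set, and that no proper subset of $\sigma+u$ violates a size bound. Then $\sigma+u$ contains
at most one circuit.

If $\sigma$ is a face, then every forbidden set in $\sigma+z$ has type (c), and is determined by its
marker. By $(**)$, $z$ is simplicial.

Next let $a\in A$. If $\sigma$ is independent in $\C\setminus z$, then every forbidden set in $\sigma+a$
contains $a$ and the unique marker in $\sigma$. The marker determines whether it has type (a) or (b).
In type (b), its part in $X$ is all of $\sigma\cap X$. So there is at most one such set, and $a$ is
simplicial in $\C\setminus z$.

The independent sets of $\C/z$ are the sets with at most $r+1$ vertices that contain no $T_{\rho,\pi}$
and no $S_\rho+a'$ with $a'\in A$. By $(**)$ again, $a$ is simplicial in $\C/z$.

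By Lemma \ref{lem:slice}, it remains to consider the minors with vertex set $X$. Their independence
complexes are
\[
\Delta_B=\{\sigma\subseteq X:\sigma\cup B\in\Delta\},\qquad B\subseteq A+z,
\]
and we may assume that $|B|\le r+2$. Define $\Gamma_B$ in the same way, but ignoring the forbidden sets
of type (b). Then $\Gamma_B$ consists of the subsets of $X$ of size at most $\min(r+1,\,r+2-|B|)$ that
contain no member of a certain family of markers. By $(**)$ every vertex of $\C(\Gamma_B)$ is simplicial,
so this clutter is chordal.

A set of type (b) has $r+1$ vertices in $X$. Therefore $\Delta_B=\Gamma_B$ unless $B=\{a_\rho\}$ for some
$\rho$, which we now assume. Let $u\in X\setminus S_\rho$ and $\sigma\in\Delta_B$. If
$S_\rho\not\subseteq\sigma$, then $\Delta_B$ and $\Gamma_B$ agree on the subsets of $\sigma+u$. If
$S_\rho\subseteq\sigma$, then $\sigma\subseteq S_\rho+w_\rho$, and by $(**)$ the only possible circuit in
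$\sigma+u$ is $S_\rho+u$. Thus every vertex outside $S_\rho$ is simplicial in $\C(\Delta_B)$.

Finally, consider a minor of $\C(\Delta_B)$ with vertex set $S_\rho$. It has the same independent sets as
the corresponding minor of $\C(\Gamma_B)$, except that $S_\rho$ itself may have become dependent. So it
either equals that minor or has the single circuit $S_\rho$. In both cases it is chordal, and Lemma
\ref{lem:slice} completes the proof.
\end{proof}

This proves Theorem \ref{thm:pure}. These pure examples do not attain the bound of Theorem
\ref{thm:sharp}, and we have not determined the optimal bound under purity.

\begin{question}
For which $k\ge3$ is there a chordal clutter with maximum circuit cardinality $k$ whose independence
complex is pure and not $(k-3)$-decomposable?
\end{question}

\section{Decomposability without chordality}\label{sec:flag}

This section proves Theorem \ref{thm:flag}.

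\subsection{The upper bound}

Shellable $d$-dimensional complexes are known to be $d$-decomposable; see \cite{PB,J} and
\cite[Theorem 3.6]{W11}. The usual proof sheds $R(\tau)$ for the last facet $\tau$. We save one dimension
by passing over the facets for which $R(\tau)$ has $d+1$ vertices.

\begin{prop}
For $d\ge1$, a shellable complex $\Delta$ of dimension at most $d$ is $(d-1)$-decomposable.
\end{prop}

\begin{proof}
We induct on the number of faces. Let $\tau_1,\dots,\tau_t$ be a shelling, where we may assume $t\ge2$.
Let $i$ be the largest index with $|R(\tau_i)|\le d$. As $|R(\tau_2)|=1$, we have $i\ge2$, and so
$\sigma=R(\tau_i)$ is nonempty. For $j>i$ the set $R(\tau_j)$ has $d+1$ vertices, and thus equals $\tau_j$.

If $\sigma\subseteq\tau_j$, then $j\ge i$ and $\sigma\subseteq R(\tau_j)$. Hence $\tau_j-x$ lies in an
earlier facet for every $x\in\sigma$, and $\sigma$ is a shedding face.

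The faces of $\Delta\setminus\sigma$ are the subsets of $\tau_1,\dots,\tau_{i-1}$, together with those
$\tau_j$, $j>i$, that do not contain $\sigma$. Every proper subset of such a $\tau_j$ lies in one of
$\tau_1,\dots,\tau_{i-1}$. So the inherited order shells $\Delta\setminus\sigma$. Since
$\link_\Delta\sigma$ is also shellable, induction applies to both complexes.
\end{proof}

\subsection{Flag examples}

Let $d\ge2$ and $r=d+1$. We construct a graph that is properly colored by $\mathbb{Z}_r$.

A \emph{labeling} is a function $f$ from the $2$-subsets of $\mathbb{Z}_r$ to $\mathbb{Z}_r$. Write $f_i$
for the pair consisting of $i$ and the restriction of $f$ to the $2$-subsets containing $i$. The distinct
pairs $f_i$ are the \emph{core vertices} of color $i$. Core vertices of different colors $i,j$ are adjacent
if they give the same label to $\{i,j\}$.

Every clique of core vertices lies in some $\tau_f=\{f_i:i\in\mathbb{Z}_r\}$, and any $r-1$ vertices of
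$\tau_f$ determine $f$. Let $c(f)\in\mathbb{Z}_r$ be the sum of all the labels of $f$, and put
\[
\rho_f=\tau_f-f_{c(f)}.
\]
Call a core clique, possibly empty, \emph{ordinary} if it contains no $\rho_f$. The core cliques that are not
ordinary are exactly the $\rho_f$ and the $\tau_f$.

For each color $i$ and each ordinary clique $\alpha$ with no vertex of color $i$, add an \emph{auxiliary
vertex} $h(i,\alpha)$ of color $i$. Join it to the vertices of $\alpha$ and to all auxiliary vertices of
other colors. Let $\Phi$ be the clique complex of the resulting graph. Its minimal non-faces all have two
vertices. The \emph{core} of a face is its set of core vertices.

\begin{prop}
The complex $\Phi$ is pure of dimension $d$ and shellable, but is not $(d-2)$-decomposable.
\end{prop}

\begin{proof}
A face with an auxiliary vertex has an ordinary core. Thus $\rho_f$ lies in the single facet $\tau_f$. A face
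with ordinary core $\alpha$ that misses the color $i$ can be extended by $h(i,\alpha)$. Hence every facet uses
all $r$ colors.

Order the facets by increasing size of core, keeping facets with the same core consecutive. A facet with a
given ordinary core $\alpha$ is obtained by choosing, independently for each missing color $i$, a vertex
$h(i,\beta)$ with $\beta\supseteq\alpha$. Order these facets lexicographically. To see that this is a shelling,
let $\tau$ precede $\sigma$.
\begin{enumerate}
\item Suppose $\sigma=\tau_f$. Choose $x\in\rho_f\setminus\tau$. Then $\sigma-x$ is ordinary, and an auxiliary
vertex extends it to a facet with smaller core.
\item Suppose the core of $\sigma$ is ordinary and differs from that of $\tau$. Since it is at least as large,
it has a vertex $x\notin\tau$. Again an auxiliary vertex extends $\sigma-x$ to a facet with smaller core.
\item Suppose the cores agree. In the first color where $\sigma$ and $\tau$ differ, replace the vertex $x$ of
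$\sigma$ by that of $\tau$. This gives an earlier facet containing $\sigma-x$.
\end{enumerate}

Now let $\F$ be the family of all $\tau_f$. The vertex $f_{c(f)}$ is pinned in $\tau_f$. Let
$\sigma\subseteq\tau_f$ with $1\le|\sigma|\le r-2$, and let $i,j$ be two colors missing from $\sigma$. Changing
the label of $\{i,j\}$ does not affect the vertices of $\sigma$, and lets us give the sum of the labels any
value. So there is a labeling $g$ with $\sigma\subseteq\tau_g$ and $g_{c(g)}\in\sigma$. Lemma \ref{lem:stuck}
applies with $s=r-2=d-1$.
\end{proof}

This settles the case $m=2$. For $3\le m\le d+2$, take the facet
$\gamma=\{h(i,\emptyset):i\in\mathbb{Z}_r\}$ and a subset $\eta\subseteq\gamma$ with $m-1$ elements. Adjoin a
new vertex $z$ and the facets $\gamma-x+z$ for $x\in\eta$.

Each new facet has $\gamma-x$ in $\Phi$, and any two new facets differ in one vertex. Listing them last
therefore extends the shelling. The new minimal non-faces are $\eta+z$ and the pairs $\{u,z\}$ with $u$ a vertex
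of $\Phi$ outside $\gamma$, so the maximum circuit cardinality is exactly $m$. No new facet contains a core
vertex, so Lemma \ref{lem:stuck} still applies to $\F$. This completes the proof of Theorem \ref{thm:flag}.

\end{document}
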